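\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\vbl}{\mathsf{vbl}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\List}{\mathsf{List}}
\newcommand{\Mix}{\mathsf{Mix}}
\newcommand{\Switch}{\mathsf{Switch}}
\newcommand{\rk}{\mathrm{rk}}

\title{Sampling Acyclic and Nonrepetitive Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give polynomial-time algorithms for sampling and approximately counting the acyclic edge colorings of a graph of maximum degree $\Delta$ with $O(\Delta)$ colors, and its nonrepetitive, star and acyclic vertex colorings with $O(\Delta^2)$ colors. The exponent of the running time does not depend on $\Delta$. The number of colors is optimal up to a constant factor for acyclic edge colorings, and up to a logarithmic factor for nonrepetitive colorings. For star and acyclic vertex colorings we prove matching hardness, so their computational threshold is $\Theta(\Delta^2)$, well above the number of colors needed to construct one. The algorithms use a Markov chain that shrinks every domain to two values and suspends an induced path of constraints. It also gives a sampling local lemma for constraints of unbounded size under a codegree condition.
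\end{abstract}

\section{Introduction}

Several classical coloring problems forbid more than a monochromatic edge. A proper vertex or edge coloring is \emph{acyclic} if no cycle receives only two colors. A proper vertex coloring is a \emph{star coloring} if no path on four vertices receives only two colors. A vertex coloring is \emph{nonrepetitive} if no path reads the same sequence of colors on its first half and on its second half.

These are standard applications of the Lov\'asz local lemma. A graph of maximum degree $\Delta$ has an acyclic edge coloring with $O(\Delta)$ colors and an acyclic vertex coloring with $O(\Delta^{4/3})$ colors~\cite{AMR91}. It has a star coloring with $O(\Delta^{3/2})$ colors~\cite{FRR04} and a nonrepetitive coloring with $O(\Delta^2)$ colors~\cite{AGHR02}. The constants have been improved repeatedly, often by algorithmic arguments descended from that of Moser and Tardos~\cite{MT10,EP13,DJKW16,KLS26}, and the number of such colorings is known to be exponential~\cite{Ros20,WW22}. We ask how many colors are needed to generate one \emph{uniformly at random}, or to count them approximately.

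For constraint satisfaction problems (CSPs) with bounded dependencies, this question is now well understood. Let each constraint be violated with probability at most $p$ and share variables with at most $D$ others. After a line of work including~\cite{Moi19,FHY21,HWY22,WY24}, Liu, Wang, Yin, Zhang and Zhou~\cite{LWYZZ26} gave algorithms under the condition $4\mathrm{e}p(D+1)^2\le1$; see also Achlioptas~\cite{Ach26}. The exponent $2$ is optimal~\cite{BGGGS19}. Jain, Mizgerd and Pham~\cite{JMP26} proved an asymmetric version, under the condition
\begin{equation}\label{eq:jmp}
p_a\le c\,x_a\prod_{b}(1-x_b),
\end{equation}
where $c$ is a small constant and $b$ ranges over the constraints at distance one or two from $a$ in the dependency graph.

These results leave the coloring problems open, for two reasons. First, the condition on $pD^2$ costs a power of $\Delta$. In acyclic edge coloring the $4$-cycles alone have $p\approx q^{-2}$ and $D=\Theta(\Delta^2)$, where $q$ is the number of colors, so the condition requires $q=\Omega(\Delta^2)$. For star colorings it requires $q=\Omega(\Delta^3)$. Second, cycles and paths can be arbitrarily long. One long cycle puts all the constraints that it meets within distance two of each other. Hence, for acyclic edge colorings and any fixed $q$, condition~\eqref{eq:jmp} fails on every large graph with an even Hamilton cycle. Discarding very long cycles does not remove the difficulty, because the cycles of logarithmic length through one edge may reach $n^{\Omega(1)}$ other edges.

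\subsection{Our results}

By a \emph{polynomial-time sampler} we mean an algorithm that is given an instance and an error bound $\eps\in(0,1)$, and outputs either a solution or a failure symbol $\bot$. Its output must be within total variation distance $\eps$ of uniform. Its running time must be polynomial in the input size and $1/\eps$, with an exponent that is an absolute constant. Below, $C$ is an absolute constant. The value $C=2^{38}$ suffices throughout, and we have not tried to optimize it.

\begin{theorem}\label{thm:edge}
There is a polynomial-time sampler for the acyclic edge $q$-colorings of graphs of maximum degree $\Delta$, whenever $q\ge C\Delta$.
\end{theorem}

Any proper edge coloring needs $\Delta$ colors, so this is optimal up to the constant.

\begin{theorem}\label{thm:nonrep}
There is a polynomial-time sampler for the nonrepetitive $q$-colorings of graphs of maximum degree $\Delta$, whenever $q\ge C\Delta^2$.
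\end{theorem}

Some graphs need $\Omega(\Delta^2/\log\Delta)$ colors for a nonrepetitive coloring to exist~\cite{AGHR02}. Deciding whether a given coloring is nonrepetitive is coNP-complete~\cite{MS09}, but our algorithm only has to examine random colorings. We know of no earlier sampler in the setting of Theorem~\ref{thm:edge} or~\ref{thm:nonrep}.

In these two problems, sampling needs about as many colors as existence. The other two problems behave differently.

\begin{theorem}\label{thm:vertex}
There are absolute constants $c>0$ and $q_0$ such that the following holds both for star $q$-colorings and for acyclic vertex $q$-colorings of graphs of maximum degree at most $\Delta$.
\begin{enumerate}
\item If $q\ge C\Delta^2$, there is a polynomial-time sampler.
\item For all fixed $q,\Delta$ with $q_0\le q\le c\Delta^2$, there is neither a polynomial-time sampler nor a fully polynomial randomized approximation scheme (FPRAS) for the number of colorings, unless $\mathrm{NP}=\mathrm{RP}$.
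\end{enumerate}
\end{theorem}

Theorem~\ref{thm:edge} and the first part of Theorem~\ref{thm:vertex} come from a general criterion. A \emph{pattern} is a partial assignment, viewed as a set of variable--value pairs. Write $\pi(\sigma)$ for the probability that a uniform assignment contains the pattern $\sigma$.

\begin{theorem}\label{thm:codeg}
Let a CSP be given by a list $\cC$ of forbidden patterns, each on at least two variables. Suppose that every nonempty pattern $\sigma$ satisfies
\begin{equation}\label{eq:codeg}
\sum_{c\in\cC:\ c\supsetneq\sigma}\lambda^{|c\setminus\sigma|}\,\pi(c\setminus\sigma)\le 2^{|\sigma|},\qquad\text{where }\lambda=5000 .
\end{equation}
Then there is a polynomial-time sampler for its solutions.
\end{theorem}

There is no restriction on the sizes of the patterns, and two patterns may overlap in any number of variables. For $|\sigma|=1$, condition~\eqref{eq:codeg} is a local lemma condition that is linear in the degrees. For larger $\sigma$ it bounds the codegrees. Some constant $\lambda>1$ is necessary: with $\lambda=1$ the condition holds for $q$-coloring the complete graph $K_{q+1}$.

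\subsection{Implications for approximate counting}

Our sampler adds one variable at a time, and a random value for the new variable is accepted with probability at least $1/2$. The product of these acceptance probabilities is the density of solutions. The usual estimator~\cite{JVV86} therefore applies, and each sampler above comes with an FPRAS for the number of solutions under the same hypotheses. This is part of Theorem~\ref{thm:general}.

\subsection{Technique overview}

Take two independent solutions $X$ and $Y$, and restrict each variable $v$ to the list $\{X_v,Y_v\}$. Few forbidden patterns survive this restriction; we call them \emph{active}. The idea of shrinking domains until the surviving constraints fall into small pieces appears in the state compression of Feng, He and Yin~\cite{FHY21}, where the smaller domains are the fibers of a fixed projection. Comparing two independent samples goes back to disagreement percolation~\cite{vdB93}, and was used in the local lemma regime by Wang and Yin~\cite{WY24}.

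One can walk from $X$ to $Y$ by switching one component of active patterns at a time. The values not in use form a second solution, which is the encoding needed for the canonical path method of Jerrum and Sinclair~\cite{JS89}. However, a Markov chain cannot guess a whole component together with its new values. Components are also hard to count, since many constraints can overlap in the same place.

We instead switch a component recursively. We pick an active pattern and \emph{suspend} all constraints that meet it. We then switch each piece that remains, switch the variables of the pattern, and lift the suspension. Inside a piece, the next pattern is chosen to touch the previous one. As in the depth-first search bound on tree-depth~\cite{NO12}, the stack of chosen patterns is a path, and here it is an \emph{induced} path. Only consecutive patterns overlap, so a bound on pairwise overlaps suffices to count the stacks. This is what avoids the condition on $pD^2$.

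Our Markov chain keeps such a stack, together with a second, unconstrained assignment that proposes new values. The walk above is a flow of polynomial energy in this chain. We deduce convergence from a warm start, using the decay of the Dirichlet form as in~\cite{JMP26}, where the chain also has auxiliary states that are proposed from a random list.

\subsection{Open problems}

Our constants are large. It is natural to ask whether $(1+o(1))\Delta^2$ colors, the existence bound of~\cite{DJKW16}, suffice for sampling nonrepetitive colorings, and how small the constant in Theorem~\ref{thm:edge} can be. We obtain neither near-linear running time nor deterministic counting.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:chains} states the conditions that the algorithm needs, and Section~\ref{sec:alg} describes the algorithm. The algorithmic theorems are proved in Section~\ref{sec:main}, using lemmas from the next three sections. Section~\ref{sec:count} counts stacks, Section~\ref{sec:mix} analyzes the mixing subroutine, and Section~\ref{sec:flow} constructs the flow. Hardness is proved in Section~\ref{sec:hard}.

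\section{Models and preliminaries}\label{sec:prelim}

\subsection{Formulas defined by forbidden patterns}

A \emph{formula} $\Phi=(V,Q,\cC)$ has a set $V$ of $n$ variables, a finite domain $Q_v$ for each $v\in V$, and a family $\cC$ of nonempty forbidden patterns. The \emph{scope} $\vbl(\sigma)$ of a pattern is its set of variables, and $\pi(\sigma)=\prod_{v\in\vbl(\sigma)}1/|Q_v|$. An assignment of $U\subseteq V$ is a \emph{solution on $U$} if it contains no member of $\cC$. We write $\Phi[U]$ for the formula on $U$ whose forbidden patterns are those with scope inside $U$. Let $z(U)$ be the probability that a uniform assignment of $U$ is a solution, and let $\mu_U$ be the uniform distribution on these solutions. Put $\mu=\mu_V$.

In the coloring problems the variables are the edges or the vertices of a graph $G$, and every domain is $[q]$. For acyclic and star colorings, $\cC$ consists of the equally colored adjacent pairs, together with the even cycles, or the four-vertex paths, colored alternately with two distinct colors. For nonrepetitive colorings it consists of the paths $v_1\cdots v_{2t}$, $t\ge1$, in which $v_i$ and $v_{t+i}$ have the same color for every $i\le t$.

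\subsection{A local lemma}

\begin{condition}[local lemma condition]\label{cond:lll}
For every $v\in V$, $\ \sum_{c\in\cC:\,v\in\vbl(c)}2^{|c|}\pi(c)\le1$.
\end{condition}

The next lemma is the counting argument of Rosenfeld~\cite{Ros20,WW22}.

\begin{lemma}\label{lem:ext}
Under Condition~\ref{cond:lll}, $0<z(U\setminus S)\le2^{|S|}z(U)$ for all $S\subseteq U\subseteq V$. Consequently, $X\sim\mu_U$ contains any given pattern $\sigma$ with probability at most $2^{|\sigma|}\pi(\sigma)$.
\end{lemma}

\begin{proof}
We show by induction on $|U|$ that $z(U)\ge z(U\setminus\{v\})/2$ for $v\in U$. Sum over the patterns $c\in\cC$ with $v\in\vbl(c)\subseteq U$:
\[
z(U)\ge z(U\setminus\{v\})-\sum_c\pi(c)\,z(U\setminus\vbl(c))\ge z(U\setminus\{v\})\Big(1-\sum_c2^{|c|-1}\pi(c)\Big).
\]
The last factor is at least $1/2$. For the second claim, the probability is at most $\pi(\sigma)z(U\setminus\vbl(\sigma))/z(U)$.
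\end{proof}

\subsection{Markov chains watched on a subset}

Let $P$ be a Markov chain on a finite set $\Omega$, reversible with respect to a positive measure $m$, and \emph{lazy}: $P(s,s)\ge1/2$ for all $s$. Its Dirichlet form is
\[
\cE(f)=\langle f,(I-P)f\rangle_m=\tfrac12\sum_{s,s'}m(s)P(s,s')\big(f(s)-f(s')\big)^2 .
\]
Let $\Omega_0\subseteq\Omega$ have $m(\Omega_0)=1$, and let $m_0$ be the restriction of $m$ to $\Omega_0$. Let $\widehat P$ be the chain of successive visits to $\Omega_0$. We use three standard facts; see~\cite[Chapters 2 and 3]{AF02}.

\begin{proposition}\label{prop:trace}
\begin{enumerate}
\item $\widehat P$ is lazy and reversible with respect to $m_0$.
\item Starting from $m_0$, the expected time of the first return to $\Omega_0$ is at most $m(\Omega)$.
\item Every $g:\Omega_0\to[0,1]$ extends to $f:\Omega\to[0,1]$ with $\cE(f)=\langle g,(I-\widehat P)g\rangle_{m_0}$.
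\end{enumerate}
\end{proposition}

The second fact is Kac's formula. For the third, let $f(s)$ be the expected value of $g$ at the first visit to $\Omega_0$ from $s$, and $0$ if $\Omega_0$ is unreachable. Then $(I-P)f$ vanishes outside $\Omega_0$ and equals $(I-\widehat P)g$ on $\Omega_0$.

\section{Two-element lists and chains}\label{sec:chains}

A \emph{list assignment} $\Lambda$ gives each variable a set $\Lambda_v\subseteq Q_v$ of at most two values, possibly empty. A pattern is \emph{active} in $\Lambda$ if each of its values lies in the corresponding list. An \emph{active scope} is the scope of an active member of $\cC$. Two assignments $x,y$ define the lists $\Lambda(x,y)_v=\{x_v,y_v\}$.

\begin{definition}[chain]
A \emph{chain} of $\Lambda$ is a sequence $\gamma=(B_1,\dots,B_\ell)$ of active scopes, with $\ell\ge0$, such that
\[
B_{i+1}\cap B_i\ne\varnothing,\qquad B_{i+1}\not\subseteq B_i,\qquad B_i\cap B_j=\varnothing\ \text{ for }j\ge i+2 .
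\]
We put $H(\gamma)=B_1\cup\dots\cup B_\ell$.
\end{definition}

Whether $\gamma$ is a chain depends only on the lists of the variables in $H(\gamma)$. We require that random lists have few chains, and that their active patterns can be found.

\begin{condition}[chain condition]\label{cond:chain}
For independent uniform assignments $x,y$,
\[
\sum_\gamma8^{|H(\gamma)|}\,\Pr\big[\gamma\text{ is a chain of }\Lambda(x,y)\big]\le W .
\]
\end{condition}

Call a random list assignment \emph{spread} if every pattern $\sigma$, forbidden or not, is active in it with probability at most $5^{|\sigma|}\pi(\sigma)$.

\begin{condition}[listing condition]\label{cond:list}
There is a deterministic algorithm $\List$ that, given $\Lambda$, outputs all active members of $\cC$. On every spread random list assignment it takes at most $R$ steps in expectation, where $R\ge1$.
\end{condition}

All three conditions pass from $\Phi$ to $\Phi[U]$ with the same parameters. To run $\List$ for $\Phi[U]$, leave the lists outside $U$ empty.

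\begin{theorem}\label{thm:general}
Suppose that $\Phi$ satisfies Conditions~\ref{cond:lll}, \ref{cond:chain} and~\ref{cond:list}, and that $W$, $R$ and $\List$ are given. In time polynomial in $n$, $\max_v\log|Q_v|$, $W$, $R$ and $1/\eps$, one can:
\begin{enumerate}
\item output a solution or $\bot$, with law within total variation distance $\eps$ of $\mu$;
\item estimate the number of solutions within a factor $1\pm\eps$, with probability at least $3/4$.
\end{enumerate}
\end{theorem}

The following two lemmas supply the chain condition. They are proved in Section~\ref{sec:count}.

\begin{lemma}\label{lem:codeg}
If all members of $\cC$ have size at least two and~\eqref{eq:codeg} holds, then Condition~\ref{cond:lll} holds, and Condition~\ref{cond:chain} holds with $W=n+1$.
\end{lemma}

\begin{lemma}\label{lem:nonrep}
For nonrepetitive colorings with $q\ge2^{38}\Delta^2$, Condition~\ref{cond:chain} holds with $W=2^{18}n+1$.
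\end{lemma}

\section{The sampling algorithm}\label{sec:alg}

Order the variables as $v_1,\dots,v_n$, and let $U_i=\{v_1,\dots,v_i\}$. The algorithm extends a solution on $U_{i-1}$ by a random value for $v_i$. When this creates a forbidden pattern, it calls a subroutine $\Mix$ to randomize the solution on $U_{i-1}$, and tries again.

\medskip\noindent\textbf{Algorithm 1.} Set $r=\lceil\log_2(4n/\eps)\rceil$ and $\eta=\eps/(4nr)$. Start with the empty assignment $x$. For $i=1,\dots,n$, make up to $r$ of the following trials.
\begin{enumerate}
\item Draw $a\in Q_{v_i}$ uniformly.
\item Run $\List$ for $\lceil2R/\eta\rceil$ steps on the one-element lists given by $(x,a)$ on $U_i$. If it does not halt, output $\bot$ and stop.
\item If it finds no active pattern, set $x\gets(x,a)$ and go on to the next $i$.
\item Otherwise set $x\gets\Mix(\Phi[U_{i-1}],x,\eta)$. If the result is $\bot$, output $\bot$ and stop.
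\end{enumerate}
If all $r$ trials for some $i$ are unsuccessful, output $\bot$. After the last variable, output $x$.

\subsection{The $\Mix$ subroutine}\label{sec:sub}

We describe $\Mix(\Phi,x,\eta)$ for a formula with $n\ge1$ variables. On the empty formula it does nothing. Put
\begin{equation}\label{eq:params}
N=\lceil12nR/\eta\rceil,\qquad L=\lceil84^2n^3WN/\eta^2\rceil .
\end{equation}

A \emph{configuration} is a triple $\omega=(\gamma,x,y)$ in which $x$ and $y$ are assignments of $V$, $\gamma$ is a chain of $\Lambda(x,y)$, and $x$ is a solution on $V\setminus H(\gamma)$. Forgetting $y$ outside $H(\gamma)$ gives the \emph{state} $(\gamma,x,y_{H(\gamma)})$, and we say that $\omega$ lies \emph{above} this state. Every way of completing $y_{H(\gamma)}$ to an assignment of $V$ gives a configuration. Let $\Omega$ be the set of states. Let $\Omega_0$ be the set of states with empty chain, which we identify with the solutions of $\Phi$.

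For each $j$ in the disjoint union $V\sqcup[N]$ we define a map $\varphi_j$ on configurations. Run $\List$ on $\Lambda(x,y)$ for $N$ steps. If it does not halt, then $\varphi_j\omega=\omega$. Otherwise let $A_1,\dots,A_k$ be the distinct active scopes in the order of output, so that $k\le N$, and do the following.
\begin{itemize}
\item If $j$ is a variable $v$, exchange $x_v$ and $y_v$.
\item If $j\le k$ and $\gamma$ ends with $A_j$, remove $A_j$ from $\gamma$.
\item If $j\le k$ and $\gamma$ does not end with $A_j$, append $A_j$ to $\gamma$.
\end{itemize}
If the resulting triple is a configuration, it is $\varphi_j\omega$. In all other cases $\varphi_j\omega=\omega$. The output of $\List$ suffices to decide whether the triple is a configuration.

One step of the Markov chain $P$ on $\Omega$ is as follows. With probability $1/2$, stay. Otherwise choose a uniform configuration $\omega$ above the current state and a uniform $j\in V\sqcup[N]$, and move to the state below $\varphi_j\omega$.

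The subroutine runs $P$ from $x\in\Omega_0$ until its $L$-th return to $\Omega_0$, and outputs the solution reached. If this takes more than $\lceil4LW/\eta\rceil$ steps, it outputs $\bot$.

\section{Proofs of the main results}\label{sec:main}

\subsection{Formulas satisfying the three conditions}

We need the following guarantee for the subroutine. It is proved in Section~\ref{sec:mix}.

\begin{lemma}\label{lem:mix}
Assume the hypotheses of Theorem~\ref{thm:general}. Let $\nu$ be a nonnegative measure on solutions, of total mass $\beta$, with $\nu\le\mu$ pointwise. Then the image of $\nu$ under $\Mix(\Phi,\cdot,\eta)$ is within $\ell_1$ distance $\eta$ of $\beta\mu$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The bound on the running time is built into the algorithm, and any output other than $\bot$ is a solution. Put $\rho_i=z(U_i)/z(U_{i-1})$. By Lemma~\ref{lem:ext}, $\rho_i\ge1/2$.

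Suppose that a trial in stage $i$ is entered with measure $\beta\mu_{U_{i-1}}$, where $\beta\le1$. The lists in step~(2) are spread by Lemma~\ref{lem:ext}. So the time limit is exceeded with mass at most $\eta/2$, and removing the limit changes the result by at most $\eta$ in $\ell_1$. Without the limit, the trial succeeds with measure exactly $\beta\rho_i\mu_{U_i}$. The measure passed to $\Mix$ is at most $\mu_{U_{i-1}}$ and has mass $\beta(1-\rho_i)$. By Lemma~\ref{lem:mix}, at a further cost of $\eta$ we may suppose that the next trial is entered with measure $\beta(1-\rho_i)\mu_{U_{i-1}}$.

Markov kernels do not increase $\ell_1$ distance. Hence stage $i$ maps $\mu_{U_{i-1}}$ to within $2r\eta+2\cdot2^{-r}\le\eps/n$ of $\mu_{U_i}$. Adding the errors of the $n$ stages proves~(1).

The number of solutions is $\prod_v|Q_v|\cdot\prod_i\rho_i$. Let $\delta=\eps/(32n)$. Sample from $\Phi[U_{i-1}]$ with error $\delta$, add a uniform value for $v_i$, and test the result by running $\List$ for $\lceil R/\delta\rceil$ steps. The test passes with probability within $2\delta$ of $\rho_i$. By Hoeffding's inequality, $O(n^2\eps^{-2}\log2n)$ repetitions estimate $\rho_i$ within $\eps/(8n)$ with probability at least $1-1/(4n)$. Since $\rho_i\ge1/2$, the product of the estimates proves~(2).
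\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codeg}]
Apply Lemma~\ref{lem:codeg} and Theorem~\ref{thm:general}, with $\List$ scanning $\cC$.
\end{proof}

\subsection{The four coloring problems}

Here $\cC$ may be exponentially large, so we must also check the listing condition. As before, $n$ is the number of variables and $\lambda=5000$.

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Let $q\ge2\lambda^2\Delta$. We verify~\eqref{eq:codeg} for a nonempty pattern $\sigma$. Equally colored adjacent pairs contribute only when $|\sigma|=1$, and then at most $2\lambda\Delta/q$.

Now consider the cycles consisting of the edges of $\sigma$ and $j\ge1$ new edges. If there is one, the edges of $\sigma$ form disjoint paths. Fix one of these paths, and traverse the cycle away from a fixed end of it. Whenever an untraversed edge of $\sigma$ is available, the cycle must take it. Each new edge has at most $\Delta$ choices, except that the last one must return to the other end of the fixed path. So there are at most $\Delta^{j-1}$ cycles.

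If $\sigma$ uses two colors, it determines the coloring of the cycle. If it uses one, there are at most $q$ choices for the other color, and $j\ge2$. The cycles therefore contribute at most
\[
\max\Big\{\sum_{j\ge1}\Delta^{j-1}(\lambda/q)^j,\ \ q\sum_{j\ge2}\Delta^{j-1}(\lambda/q)^j\Big\}\le\frac{2\lambda^2\Delta}q\le1 .
\]
The total is at most $2$, so Lemma~\ref{lem:codeg} applies.

For $\List$, check the adjacent pairs directly. Enumerate the active paths colored alternately with two colors, by extending them one edge at a time, and try to close each into a cycle. This takes polynomial time per active path. For spread lists, the expected number of active paths with $k\ge2$ edges is at most
\[
2n\Delta^{k-1}q^2(5/q)^k=50n\Delta(5\Delta/q)^{k-2}.
\]
The sum over $k$ is $O(n\Delta)$, so $R$ is polynomial and Theorem~\ref{thm:general} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}(1)]
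Let $q\ge256\lambda^2\Delta^2$ and $|\sigma|=s\ge1$. Monochromatic edges contribute at most $\lambda\Delta/q\le1$ to~\eqref{eq:codeg}. Every other forbidden pattern has a connected scope and uses exactly two colors, each at least twice.

At most $2^{s+2j}\Delta^j$ connected sets consist of $\vbl(\sigma)$ and $j$ further vertices. Indeed, run a breadth-first search in the set, starting from $\vbl(\sigma)$. Record how many vertices are discovered from each of its $s+j$ vertices, which has at most $2^{s+2j}$ outcomes, and which neighbors they are.

If $\sigma$ uses two colors, the new vertices have at most $2^j$ colorings. If it uses one, they have at most $q2^j$, and $j\ge2$. With $\theta=8\lambda\Delta/q\le1/2$, these patterns contribute at most $2^s\max\{2\theta,2q\theta^2\}\le2^{s-1}$. So~\eqref{eq:codeg} holds. The listing algorithm and its analysis are those of the previous proof, with vertices in place of edges.
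\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonrep}]
Let $q\ge2^{38}\Delta^2$. A vertex lies on at most $2t\Delta^{2t-1}$ paths with $2t$ vertices, and each has $q^t$ repetitive colorings. The sum in Condition~\ref{cond:lll} is therefore at most $\sum_{t\ge1}2t(4\Delta^2/q)^t\le1$. Lemma~\ref{lem:nonrep} gives Condition~\ref{cond:chain}.

For $\List$, enumerate the active patterns that consist of two disjoint paths carrying the same sequence of colors, by extending both paths together. For each, check whether the last vertex of the first path is adjacent to the first vertex of the second. For spread lists, the expected number of such patterns with $t$ vertices in each path is at most $n^2\Delta^{2t-2}q^t(5/q)^{2t}$. The sum over $t$ is $O(n^2)$, so Theorem~\ref{thm:general} applies.
\end{proof}

\section{Counting chains}\label{sec:count}

\subsection{Chains under the codegree condition}

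\begin{proof}[Proof of Lemma~\ref{lem:codeg}]
Since $48/\lambda\le1/100$, condition~\eqref{eq:codeg} gives, for nonempty $\sigma$,
\begin{equation}\label{eq:48}
\sum_{c\supsetneq\sigma}48^{|c\setminus\sigma|}\pi(c\setminus\sigma)\le2^{|\sigma|}/100 .
\end{equation}
Apply this to $\sigma=\{(v,a)\}$ and average over $a\in Q_v$. As all forbidden patterns have size at least two,
\begin{equation}\label{eq:48v}
\sum_{c:\,v\in\vbl(c)}48^{|c|}\pi(c)\le48\cdot2/100\le1 .
\end{equation}
In particular, Condition~\ref{cond:lll} holds.

A chain of $\Lambda(x,y)$ is the sequence of scopes of some active patterns $c_1,\dots,c_\ell\in\cC$. Put $\tau_1=c_1$ and $\tau_i=c_i\setminus c_{i-1}$. These sets of variable--value pairs are nonempty and disjoint, and their union is $\bigcup_ic_i$. One given value lies in $\{x_v,y_v\}$ with probability at most $2/|Q_v|$, and two distinct values both do with probability $2/|Q_v|^2$. So all the $c_i$ are active with probability at most $\prod_i2^{|\tau_i|}\pi(\tau_i)$. Also $|H(\gamma)|\le\sum_i|\tau_i|$. Hence the sequence contributes at most $\prod_i16^{|\tau_i|}\pi(\tau_i)$.

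The scope of $c_{i+1}$ meets that of $c_i$ and avoids that of $c_{i-1}$. It therefore meets $\vbl(\tau_i)$, and $\tau_{i+1}=c_{i+1}\setminus\tau_i$. For a nonempty pattern $\tau$, define $S_0(\tau)=1$ and
\[
S_{k+1}(\tau)=1+\sum_{c}16^{|c\setminus\tau|}\pi(c\setminus\tau)\,S_k(c\setminus\tau),
\]
where $c$ ranges over the members of $\cC$ with $c\not\subseteq\tau$ and $\vbl(c)\cap\vbl(\tau)\ne\varnothing$. Then $S_k(\tau_i)$ bounds the total weight of all continuations of $c_1,\dots,c_i$ by at most $k$ patterns.

We claim that $S_k(\tau)\le3^{s}$, where $s=|\tau|$. By induction, the sum defining $S_{k+1}(\tau)$ is at most $\sum_c48^{|c\setminus\tau|}\pi(c\setminus\tau)$. Group the patterns by $\sigma=c\cap\tau$. By~\eqref{eq:48}, those with $\sigma\ne\varnothing$ contribute at most $(3^s-1)/100$. By~\eqref{eq:48v}, those with $\sigma=\varnothing$ contribute at most $s$. Since $1+(3^s-1)/100+s\le3^s$, the claim follows.

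The sum in Condition~\ref{cond:chain} is thus at most $1+\sum_{c}48^{|c|}\pi(c)\le1+n$.
\end{proof}

\subsection{Chains of repetitive paths}

Many repetitive paths can impose the same equalities between colors, so we count sets of equalities instead of paths. Give each vertex $v$ two \emph{tokens}, carrying the colors $x_v$ and $y_v$. Take a path $v_1\cdots v_{2t}$, choose one token of each vertex, and let $p_i$ be the pair formed by the chosen tokens of $v_i$ and $v_{t+i}$. The set $M=\{p_1,\dots,p_t\}$ is a \emph{link}, and $B(M)$ is its vertex set. The link \emph{holds} if the two tokens in each pair have the same color. A set $B$ is an active scope exactly when some link with $B(M)=B$ holds.

Let $T$ be a set of $s\ge1$ vertices. Fix a partition of the tokens into classes of size at most two, in which every token of a vertex outside $T$ is a singleton. Let $\rk(M)$ be the drop in the number of classes when we merge along the pairs of $M$.

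\begin{lemma}\label{lem:links}
If $q\ge\Delta^2$ and $j\ge1$, then
\[
\sum_{M:\ B(M)\cap T\ne\varnothing,\ |B(M)\setminus T|=j}q^{-\rk(M)}\le128^{s+j}\,(\Delta^2/q)^{j/2}.
\]
\end{lemma}

\begin{proof}
Put $u=s+j\ge2$. Each link in the sum has $t$ pairs for some $t\le u/2$. Call a pair \emph{old} if both its vertices lie in $T$. At least $j/2$ pairs are not old.

If $M$ has no old pair, then every pair contains a singleton class, so $\rk(M)=t\ge j/2$. For each $t$ there are at most $s\cdot2t\Delta^{2t-1}2^{2t}$ links that meet $T$. These links contribute at most $u^32^u(\Delta^2/q)^{j/2}$.

Now suppose that $M$ has an old pair. Fix a path giving $M$, and call $p_i$ and $p_{i+1}$ \emph{neighbors}. Once a pair is known, a neighbor of it has at most $(2\Delta)^2$ possibilities. We encode $M$ by listing its pairs one at a time, merging classes along each pair as it is listed.

Call a token \emph{open} if its vertex is in $T$ and it is in no listed pair. Every class always has at most two open tokens. This holds at the start, and each token of a newly listed pair is either open, and ceases to be so, or is a singleton with its vertex outside $T$. Call a class with two open tokens a \emph{candidate}. To \emph{test} a candidate, write one bit saying whether its two open tokens form a pair of $M$, and list that pair if they do. This changes no other class. The encoding is as follows.
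\begin{enumerate}
\item Name an old pair of $M$ and list it. There are at most $4s^2$ choices.
\item Test every candidate. This takes at most $s$ bits.
\item Go through the growing list in order. For each listed pair, and each of its two sides along the path, write one bit saying whether it has an unlisted neighbor on that side. If it does, name this neighbor, list it, and call it \emph{paid}. Then test the class containing it, if that class is a candidate.
\end{enumerate}
The neighbor relation is connected, so all pairs get listed. A decoder who knows $T$ and the initial partition can follow the process and recover $M$.

Just before a pair is paid for, every candidate has been tested with a negative answer. Hence its two tokens lie in different classes, since otherwise they would be the two open tokens of a candidate. So if $r$ pairs are paid, then $\rk(M)\ge r$. Only old pairs are listed without payment, so $r\ge j/2$.

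At most $s+3t\le5u/2$ bits are written. The number of links with $r$ paid pairs is therefore at most $4s^2\,2^{5u/2}(4\Delta^2)^r$. Using $r\le u/2$ and $4u^3\le2^{5u/2}$, the links with an old pair contribute at most
\[
u\cdot4s^2\,2^{5u/2}\,2^u(\Delta^2/q)^{j/2}\le2^{6u}(\Delta^2/q)^{j/2}.
\]
Finally, $u^32^u+2^{6u}\le128^u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nonrep}]
We take a union bound over sequences of links $M_1,\dots,M_\ell$ whose vertex sets $B_i=B(M_i)$ satisfy the intersection rules for a chain. Fix $M_1,\dots,M_i$, and put $T=B_i\setminus B_{i-1}$, with $B_0=\varnothing$.

The pairs of these links form a multigraph on the tokens. It has maximum degree two, because each vertex lies in at most two of the sets $B_1,\dots,B_i$. Tokens of vertices in $T$ have degree at most one, so each component contains at most two of them. Partition these tokens by component, and make all other tokens singletons. The next link $M$ meets $T$, and uses only vertices of $T$ and vertices outside $B_1\cup\dots\cup B_i$. Conditioned on $M_1,\dots,M_i$ holding, it therefore holds with probability $q^{-\rk(M)}$.

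Give a continuation of $M_1,\dots,M_i$ the weight $8^{h}$ times its conditional probability, where $h$ is its number of new vertices. We claim that the continuations by at most $k$ links, including the empty one, have total weight at most $256^{s}$, where $s=|T|$. This is clear for $k=0$. By Lemma~\ref{lem:links} and induction on $k$, the total is at most
\[
1+\sum_{j\ge1}128^{s+j}(\Delta^2/q)^{j/2}\,8^j\,256^j=1+128^s\sum_{j\ge1}\big(2^{18}\Delta/\sqrt q\,\big)^j\le1+128^s\le256^s .
\]

It remains to sum over the first link. Choose a vertex $v$ of it, and apply Lemma~\ref{lem:links} with $T=\{v\}$ and singleton classes. The nonempty chains contribute at most
\[
n\sum_{j\ge1}128^{1+j}(\Delta^2/q)^{j/2}(8\cdot256)^{1+j}\le2^{18}n.\qedhere
\]
\end{proof}

\section{Analysis of the $\Mix$ subroutine}\label{sec:mix}

Give every configuration $\omega=(\gamma,x,y)$ the same weight $m(\omega)=\pi(x)\pi(y)/z(V)$. Give each state the total weight of the configurations above it. The restriction of $m$ to $\Omega_0$ is $\mu$.

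None of the maps $\varphi_j$ changes the lists $\Lambda(x,y)$, so none changes the output of $\List$. Consecutive sets of a chain are distinct. It follows that each $\varphi_j$ is an involution, and hence that $P$ is reversible with respect to $m$. View a function $f$ on states also as a function on configurations. Then
\begin{equation}\label{eq:dirichlet}
\sum_{\omega,j}m(\omega)\big(f(\omega)-f(\varphi_j\omega)\big)^2=4(n+N)\,\cE(f).
\end{equation}

For fixed $\gamma$, being a chain depends on the values inside $H(\gamma)$, and the requirement on $x$ depends on the values outside. Lemma~\ref{lem:ext} and Condition~\ref{cond:chain} therefore give
\begin{equation}\label{eq:mass}
m(\Omega)\le\sum_{\omega=(\gamma,x,y)}4^{|H(\gamma)|}m(\omega)=\sum_\gamma4^{|H(\gamma)|}\,\Pr[\gamma\text{ is a chain}]\,\frac{z(V\setminus H(\gamma))}{z(V)}\le W .
\end{equation}

The main estimate is the following inequality. It is proved in Section~\ref{sec:flow}.

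\begin{lemma}\label{lem:flow}
For every $f:\Omega\to[0,1]$ and independent $X,Y\sim\mu$,
\[
\E\,|f(X)-f(Y)|\le\frac{3nR}N+21\sqrt{n^3WN\,\cE(f)} .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
Write $\nu=g_0\mu$, where $0\le g_0\le1$. First ignore the limit on the number of steps. By reversibility, the output has density $g=\widehat P^Lg_0$ with respect to $\mu$. This function takes values in $[0,1]$ and has mean $\beta$. Since $\widehat P$ is lazy, its spectrum lies in $[0,1]$, and
\[
\langle g,(I-\widehat P)g\rangle_\mu\le\max_{0\le\theta\le1}(1-\theta)\theta^{2L}\le1/L .
\]
Apply Lemma~\ref{lem:flow} to the extension of $g$ from Proposition~\ref{prop:trace}(3). By~\eqref{eq:params},
\[
\|g\mu-\beta\mu\|_1\le\E\,|g(X)-g(Y)|\le\eta/4+\eta/4 .
\]

By Proposition~\ref{prop:trace}(1,2) and~\eqref{eq:mass}, making $L$ returns from $\mu$ takes at most $LW$ steps in expectation. As $\nu\le\mu$, the limit is exceeded with mass at most $\eta/4$. Imposing it changes the output by at most $\eta/2$ in $\ell_1$.
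\end{proof}

\section{Proof of the flow inequality}\label{sec:flow}

\subsection{A path between two solutions}

Fix solutions $X$ and $Y$. In this subsection, active scopes and chains are those of $\Lambda(X,Y)$. For a chain $\gamma$, consider the hypergraph on $V\setminus H(\gamma)$ whose edges are the active scopes disjoint from $H(\gamma)$. Its connected components are the \emph{$\gamma$-blocks}.

We maintain a chain $\gamma$, initially empty, and two assignments $(x,\bar x)$, initially $(X,Y)$. To \emph{switch} $v$ is to exchange $x_v$ and $\bar x_v$. The procedure $\Switch(K)$ is called on a $\gamma$-block $K$ for the current $\gamma$, and acts as follows.
\begin{enumerate}
\item If $|K|=1$, switch its variable and return.
\item Choose an active scope $B$ that meets $K$ and such that $\gamma B$ is a chain. Append $B$.
\item Call $\Switch(K')$ for each $\gamma B$-block $K'\subseteq K$. These blocks partition $K\setminus B$.
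\item Switch the variables of $K\cap B$, one at a time.
\item Remove $B$.
\end{enumerate}
The whole schedule calls $\Switch$ on each block of the empty chain. All choices are made by fixed orders, so the schedule depends only on the unordered lists $\Lambda(X,Y)$.

\begin{lemma}\label{lem:path}
The schedule is well defined. It has at most $3n$ steps, each of which switches a variable, appends a set or removes a set, and it ends with empty chain and $x=Y$. At all times, both $x$ and $\bar x$ are solutions on $V\setminus H(\gamma)$.
\end{lemma}

\begin{proof}
We first show that the set $B$ in step~(2) exists. If $\gamma$ is empty, take any active scope inside $K$. Otherwise write $\gamma=\gamma'B'$, and let $K^+$ be the $\gamma'$-block of the parent call. It contains $K$ and meets $B'$, so $K^+\ne K$. Since $K^+$ is connected, some active scope $B\subseteq K^+$ meets both $K$ and $K^+\setminus K$. This $B$ avoids $H(\gamma')$. It meets $B'$, since otherwise it would lie within the $\gamma$-block $K$. It is not contained in $B'$, because it meets $K$. Hence $\gamma B$ is a chain.

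By induction on $|K|$, a call $\Switch(K)$ switches each variable of $K$ exactly once, switches no other variable, and restores $\gamma$. So there are $n$ switches in all. Every call that appends a set makes at least one switch in step~(4). Hence there are at most $n$ appends and at most $n$ removals.

At all times, each $\gamma$-block is either entirely switched or entirely unswitched. Appending a set only refines the blocks. Switching a singleton block, or a variable of $H(\gamma)$, preserves the property. When $B$ is removed in step~(5), the only change since it was appended is that all of $K$ has been switched.

Finally, suppose that $x$ or $\bar x$ contains a forbidden pattern whose scope avoids $H(\gamma)$. This pattern is active, so its scope lies in one block. It is then contained in $X$ or in $Y$, a contradiction.
\end{proof}

\subsection{Congestion}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
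Let $X,Y\sim\mu$ and a uniform assignment $Y^\circ$ be independent. Let $(\gamma_t,x_t,\bar x_t)$ be the data just before step $t$ of the schedule for $(X,Y)$. By Lemma~\ref{lem:path}, the triples $s_t=(\gamma_t,x_t,(\bar x_t)_{H(\gamma_t)})$ are states, and they lead from $X$ to $Y$.

Let $S_t=H(\gamma_t)\cup\{v\}$ if step $t$ switches $v$, and $S_t=H(\gamma_t)\cup B$ if it appends or removes $B$. Let $y_t$ agree with $\bar x_t$ on $S_t$ and with $Y^\circ$ elsewhere. Then $\omega_t=(\gamma_t,x_t,y_t)$ is a configuration above $s_t$. Call step $t$ \emph{fast} if $\List$ halts on $\Lambda(x_t,y_t)$ within $N$ steps. The lists $\Lambda(x_t,y_t)$ agree with $\Lambda(X,Y)$ on $S_t$. So for a fast step there is an index $j_t$, naming $v$ or $B$, such that $\varphi_{j_t}\omega_t$ lies above $s_{t+1}$.

\emph{Slow steps.} Fix $t\le3n$, and use empty lists if the schedule has fewer than $t$ steps. The list of $v$ in $\Lambda(x_t,y_t)$ is contained in $\{X_v,Y_v,Y^\circ_v\}$. If a pattern $\sigma$ is active, it splits into three parts contained in $X$, $Y$ and $Y^\circ$. By Lemma~\ref{lem:ext} and independence, this has probability at most $(2+2+1)^{|\sigma|}\pi(\sigma)$. The lists are therefore spread. By Markov's inequality, all steps are fast except with probability at most $3nR/N$.

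\emph{Fast steps.} Fix $t$, a configuration $\omega=(\gamma,x,y)$, and an index $j$ with $\varphi_j\omega\ne\omega$. The pair $(\omega,j)$ determines a set $S=S(\omega,j)$, namely $H(\gamma)$ together with the variable or scope named by $j$. We claim that
\begin{equation}\label{eq:congestion}
\Pr[\text{step }t\text{ is fast},\ \omega_t=\omega,\ j_t=j]\le2^{|S|}m(\omega).
\end{equation}

The pair $(x_t,\bar x_t)$ determines the lists $\Lambda(X,Y)$. It therefore determines the schedule, the variables switched before step $t$, and finally $(X,Y)$. So $(x_t,\bar x_t)$ takes any given value $(x,\bar x)$ with probability at most $\pi(x)\pi(\bar x)/z(V)^2$. On the event in~\eqref{eq:congestion}, we have $x_t=x$, the assignment $\bar x_t$ agrees with $y$ on $S$ and is a solution on $V\setminus S$, and $Y^\circ$ agrees with $y$ outside $S$. Summing over $\bar x$ bounds the probability by
\[
\frac{\pi(x)\,\pi(y_S)\,z(V\setminus S)}{z(V)^2}\cdot\pi(y_{V\setminus S})=m(\omega)\,\frac{z(V\setminus S)}{z(V)} .
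\]
Lemma~\ref{lem:ext} now gives~\eqref{eq:congestion}.

\emph{Energy.} Each configuration has at most $n$ exchanges, each with $|S|\le|H(\gamma)|+1$. It has at most one removal, with $S=H(\gamma)$. Each append is the reverse of a removal with the same $S$ and the same weight. So by~\eqref{eq:mass},
\begin{equation}\label{eq:energy}
\sum_{\omega,j:\ \varphi_j\omega\ne\omega}4^{|S(\omega,j)|}m(\omega)\le(4n+2)W\le6nW .
\end{equation}

When all steps are fast, $|f(X)-f(Y)|\le\sum_t|f(\omega_t)-f(\varphi_{j_t}\omega_t)|$. Otherwise the left side is at most $1$. Using~\eqref{eq:congestion}, and then the Cauchy--Schwarz inequality with~\eqref{eq:energy} and~\eqref{eq:dirichlet}, we get
\begin{align*}
\E\,|f(X)-f(Y)|&\le\frac{3nR}N+3n\sum_{\omega,j:\ \varphi_j\omega\ne\omega}2^{|S(\omega,j)|}m(\omega)\,|f(\omega)-f(\varphi_j\omega)|\\
&\le\frac{3nR}N+3n\sqrt{6nW}\sqrt{4(n+N)\,\cE(f)} .
\end{align*}
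Since $n\le N$ and $3\sqrt{48}\le21$, the lemma follows.
\end{proof}

\section{Proof of hardness}\label{sec:hard}

We prove Theorem~\ref{thm:vertex}(2). As in~\cite{DFJ02}, we use a blow-up to make the logarithm of the number of solutions approximate an optimization problem. Two sets of about $\sqrt q$ vertices share a color with constant probability, and this is the source of the exponent $2$.

\subsection{The blow-up}

Let $\Gamma$ be a graph with $h$ vertices and maximum degree at most $30$. A \emph{pair} is a set $\{u,w\}$ of vertices at distance at most two, where $u=w$ is allowed. Its weight is $1$ if $u\ne w$ and $1/2$ if $u=w$. There are at most $901h$ pairs. Write $\|F\|$ for the total weight of a set $F$ of pairs.

Call $F$ \emph{good} if it contains $E(\Gamma)$ and, for every walk $u_1u_2u_3u_4$, contains $\{u_1,u_3\}$ or $\{u_2,u_4\}$. In the acyclic case, this is required only when $u_4$ is adjacent to $u_1$. Let $\tau(\Gamma)$ be the minimum weight of a good set.

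Fix $A\ge1$ and put $b=\lceil A\sqrt q\,\rceil$. Form $G$ by replacing each vertex $u$ of $\Gamma$ with an independent set $V_u$ of size $b$, and each edge with a complete bipartite graph. Let $Z$ be the number of star, respectively acyclic, $q$-colorings of $G$.

\begin{lemma}\label{lem:blowup}
If $q$ is large enough in terms of $A$, then
\[
\Big|\ln\frac Z{q^{hb}}+\frac{b^2}q\,\tau(\Gamma)\Big|\le1000h .
\]
\end{lemma}

\begin{proof}
Implied constants depend only on $A$. For a set $F$ of pairs, let $G_F$ join all distinct $a\in V_u$ and $a'\in V_w$ with $\{u,w\}\in F$. Its maximum degree is at most $d=901b=O(\sqrt q)$, and it has $e_F=b^2\|F\|-O(hb)=O(hq)$ edges.

\emph{Upper bound.} Given a star or acyclic coloring of $G$, let $F$ consist of the pairs $\{u,w\}$ for which no two distinct vertices, one in $V_u$ and one in $V_w$, have the same color. The coloring is proper on $G_F$. Moreover, $F$ is good. Indeed, suppose a walk has neither $\{u_1,u_3\}$ nor $\{u_2,u_4\}$ in $F$. This gives vertices $a_i\in V_{u_i}$, with $a_1\ne a_3$ of one color and $a_2\ne a_4$ of another. They form a two-colored path, and in the acyclic case a two-colored $4$-cycle.

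Now add the edges of $G_F$ one at a time. Take a uniform proper coloring of the current graph, and condition on all colors except those at the ends of the next edge. These two colors are independent, and each is uniform on a set of at least $q-d$ colors. They coincide with probability at least $(q-2d)/q^2$. So the fraction of assignments that are proper on $G_F$ is at most
\[
\exp\big(-e_F(q-2d)/q^2\big)=\exp\big(-b^2\|F\|/q+O(h/\sqrt q)\big).
\]
Summing over at most $2^{901h}$ good sets proves the upper bound.

\emph{Lower bound.} Let $F$ be a good set of minimum weight. A proper coloring of $G_F$ has no two-colored four-vertex path in $G$ in the star case, and no two-colored $4$-cycle in $G$ in the acyclic case. It therefore suffices to count the solutions of the formula that forbids monochromatic edges of $G_F$ and two-colored cycles of $G$ of length at least six. At each vertex, the cycles contribute at most
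\[
\xi=\sum_{k\ge3}d^{2k-1}q^2(2/q)^{2k}=O(q^{-3/2})
\]
to the sum in Condition~\ref{cond:lll}, and the edges contribute at most $4d/q$. So that condition holds.

Order the vertices, and let the $i$-th have $d_i$ earlier neighbors in $G_F$. A uniform color clashes with one of them with probability at most $d_i/q$. Bounding the cycles as in the proof of Lemma~\ref{lem:ext} gives $z(U_i)/z(U_{i-1})\ge1-d_i/q-\xi$. Since $1-\theta\ge\mathrm{e}^{-\theta-\theta^2}$ for $0\le\theta\le1/2$, and $\sum_id_i=e_F$,
\[
\ln\frac Z{q^{hb}}\ge-\frac{e_F}q-hb\,\xi-hb\,(d/q+\xi)^2\ge-\frac{b^2}q\,\tau(\Gamma)-O(h/\sqrt q).\qedhere
\]
\end{proof}

\subsection{The reductions}

Let $J$ be a cubic graph with $k$ vertices and independence number $\alpha$. Maximum independent set is APX-hard on cubic graphs~\cite{AK00}, and $\alpha\ge k/4$. So there is a constant $\delta>0$ such that approximating $\alpha$ within $\delta k$ is NP-hard.

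\begin{lemma}\label{lem:gadget}
From $J$ one can compute in polynomial time a graph $\Gamma$ with at most $26k$ vertices and maximum degree at most $30$, and a number $\tau_0$, such that $\tau(\Gamma)=\tau_0-\alpha/2$ in the star case and $\tau(\Gamma)=\tau_0-\alpha$ in the acyclic case.
\end{lemma}

\begin{proof}
\emph{Star colorings.} Let $\Gamma$ be $J$ with every edge subdivided twice. For each edge $vw$ of $\Gamma$, a good set contains all pairs $\{u,w\}$ with $u\in N(v)$, or all pairs $\{v,u\}$ with $u\in N(w)$. Orient the edge from $v$ to $w$ in the first case, and from $w$ to $v$ otherwise. Conversely, for any orientation, $E(\Gamma)$ together with the corresponding pairs is good.

Since $\Gamma$ has girth at least five, $\tau(\Gamma)-|E(\Gamma)|$ is thus the minimum, over orientations, of a sum of vertex costs. A vertex pays $1$ for each pair of distinct neighbors that includes an out-neighbor, and $1/2$ if it has an incoming edge. At degree three, the costs for out-degree $0,1,2,3$ are $\frac12,\frac52,\frac72,3$. At degree two, the costs for out-degree $0,1,2$ are $\frac12,\frac32,1$.

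Consider a subdivided edge of $J$, and let $o\in\{0,1,2\}$ of its two outer edges point away from their vertices in $J$. With the middle edge oriented optimally, its two inner vertices cost $\frac52,\frac32,2$ in total for $o=0,1,2$. This equals $\frac52-o+\frac32\mathbf 1[o=2]$. Charge the term $-o$ to the vertices of $J$, and subtract $\frac12$ from the cost of each. Up to the constant $\frac52|E(J)|+\frac k2$, a vertex of $J$ now costs $0,1,1,-\frac12$ for out-degree $0,1,2,3$, and each edge with $o=2$ costs $\frac32$.

Reducing an out-degree from $1$ or $2$ to $0$ only lowers the total. The minimum is therefore
\[
\min_{S\subseteq V(J)}\Big(-\tfrac12|S|+\tfrac32|E(J[S])|\Big)=-\alpha/2 .
\]

\emph{Acyclic colorings.} Replace each vertex $s$ of $J$ by two nonadjacent \emph{main} vertices $s_1,s_2$, and each edge by a complete bipartite graph. Call $\{s_1,s_2\}$ a \emph{twin pair}. Call a pair $\{a,a'\}$ of distinct main vertices \emph{guarded} if it is not a twin pair and $a,a'$ have a common main neighbor. For each guarded pair, add two \emph{guards} adjacent to exactly $a$ and $a'$. Every main vertex lies in at least one and at most $12$ guarded pairs, which gives the bounds on size and degree.

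Let $F_0$ consist of $E(\Gamma)$, the guarded pairs, and the pairs $\{a,a\}$ for main vertices $a$. We claim that $\tau(\Gamma)=\|F_0\|+k-\alpha$.

Add to $F_0$ the twin pairs of a minimum vertex cover of $J$. The result is good. A closed $4$-walk through a guard has a diagonal in $F_0$, formed by the two neighbors of that guard on the walk. A closed $4$-walk on main vertices has a diagonal in $F_0$, unless its diagonals are the twin pairs of two adjacent vertices of $J$. In that case one of them was added.

Conversely, let $F$ be good. The $4$-cycles $s_1t_1s_2t_2$ for $st\in E(J)$ show that the twin pairs in $F$ form a vertex cover of $J$. These pairs are not in $F_0$. Now take a guarded pair $\{a,a'\}$ with guards $g,g'$. If $F$ misses any of $\{a,a\}$, $\{a',a'\}$, $\{a,a'\}$, then it contains all of $\{g,g\}$, $\{g',g'\}$, $\{g,g'\}$. Each of these two triples has weight $2$, and every pair of $F_0\setminus F$ belongs to a triple of the first kind. So the pairs of guards in $F$ weigh at least $\|F_0\setminus F\|$, and $\|F\|\ge\|F_0\|+k-\alpha$.
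\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}(2)]
By Lemma~\ref{lem:blowup}, an estimate of $Z$ within a factor $2$ determines $\tau(\Gamma)$ within $1001h/A^2$. By Lemma~\ref{lem:gadget}, it determines $\alpha$ within $52\cdot1001k/A^2$. Fix $A$ so that this is at most $\delta k$, and then take $q_0$ large. The graph $G$ has maximum degree at most $30b\le60A\sqrt q$, which is at most $\Delta$ if $q\le c\Delta^2$ with $c=(60A)^{-2}$. An FPRAS would thus give $\mathrm{NP}\subseteq\mathrm{BPP}$, and hence $\mathrm{NP}=\mathrm{RP}$.

Since $G$ has maximum degree $O(\sqrt q)$, the sum in Condition~\ref{cond:lll} for its star or acyclic colorings is $O(q^{-1/2})$. So the condition holds when $q_0$ is large. Both kinds of coloring can be recognized in polynomial time. A polynomial-time sampler, applied to the induced subgraphs of $G$, would therefore give an FPRAS for $Z$ by the estimator in the proof of Theorem~\ref{thm:general}(2).
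\end{proof}

\begin{thebibliography}{LWYZZ26}
\bibitem[Ach26]{Ach26} D. Achlioptas. A sampling Lov\'asz local lemma. arXiv:2609.18712, 2026.
\bibitem[AF02]{AF02} D. Aldous and J. A. Fill. \emph{Reversible Markov Chains and Random Walks on Graphs}. Unfinished monograph, 2002.
\bibitem[AK00]{AK00} P. Alimonti and V. Kann. Some APX-completeness results for cubic graphs. \emph{Theoret. Comput. Sci.} 237, 2000.
\bibitem[AGHR02]{AGHR02} N. Alon, J. Grytczuk, M. Ha{\l}uszczak and O. Riordan. Nonrepetitive colorings of graphs. \emph{Random Structures Algorithms} 21, 2002.
\bibitem[AMR91]{AMR91} N. Alon, C. McDiarmid and B. Reed. Acyclic coloring of graphs. \emph{Random Structures Algorithms} 2, 1991.
\bibitem[vdB93]{vdB93} J. van den Berg. A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet. \emph{Comm. Math. Phys.} 152, 1993.
\bibitem[BGG+19]{BGGGS19} I. Bez\'akov\'a, A. Galanis, L. A. Goldberg, H. Guo and D. \v{S}tefankovi\v{c}. Approximation via correlation decay when strong spatial mixing fails. \emph{SIAM J. Comput.} 48, 2019.
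\bibitem[DJKW16]{DJKW16} V. Dujmovi\'c, G. Joret, J. Kozik and D. R. Wood. Nonrepetitive colouring via entropy compression. \emph{Combinatorica} 36, 2016.
\bibitem[DFJ02]{DFJ02} M. Dyer, A. Frieze and M. Jerrum. On counting independent sets in sparse graphs. \emph{SIAM J. Comput.} 31, 2002.
\bibitem[EP13]{EP13} L. Esperet and A. Parreau. Acyclic edge-coloring using entropy compression. \emph{European J. Combin.} 34, 2013.
\bibitem[FHY21]{FHY21} W. Feng, K. He and Y. Yin. Sampling constraint satisfaction solutions in the local lemma regime. In \emph{STOC}, 2021.
\bibitem[FRR04]{FRR04} G. Fertin, A. Raspaud and B. Reed. Star coloring of graphs. \emph{J. Graph Theory} 47, 2004.
\bibitem[HWY22]{HWY22} K. He, C. Wang and Y. Yin. Sampling Lov\'asz local lemma for general constraint satisfaction solutions in near-linear time. In \emph{FOCS}, 2022.
\bibitem[JMP26]{JMP26} V. Jain, C. Mizgerd and H. T. Pham. A general counting and sampling Lov\'asz local lemma. arXiv:2609.23671, 2026.
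\bibitem[JS89]{JS89} M. Jerrum and A. Sinclair. Approximating the permanent. \emph{SIAM J. Comput.} 18, 1989.
\bibitem[JVV86]{JVV86} M. Jerrum, L. Valiant and V. Vazirani. Random generation of combinatorial structures from a uniform distribution. \emph{Theoret. Comput. Sci.} 43, 1986.
\bibitem[KLS26]{KLS26} L. Kirousis, J. Livieratos and A. Singh. An improvement on the bound for the acyclic chromatic index. arXiv:2602.14859, 2026.
\bibitem[LWY+26]{LWYZZ26} H. Liu, C. Wang, Y. Yin, Y. Zhang and C. Zhou. A counting and sampling Lov\'asz local lemma. arXiv:2608.08616, 2026.
\bibitem[MS09]{MS09} D. Marx and M. Schaefer. The complexity of nonrepetitive coloring. \emph{Discrete Appl. Math.} 157, 2009.
\bibitem[Moi19]{Moi19} A. Moitra. Approximate counting, the Lov\'asz local lemma, and inference in graphical models. \emph{J. ACM} 66, 2019.
\bibitem[MT10]{MT10} R. A. Moser and G. Tardos. A constructive proof of the general Lov\'asz local lemma. \emph{J. ACM} 57, 2010.
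\bibitem[NO12]{NO12} J. Ne\v{s}et\v{r}il and P. Ossona de Mendez. \emph{Sparsity: Graphs, Structures, and Algorithms}. Springer, 2012.
\bibitem[Ros20]{Ros20} M. Rosenfeld. Another approach to non-repetitive colorings of graphs of bounded degree. \emph{Electron. J. Combin.} 27, P3.43, 2020.
\bibitem[WY24]{WY24} C. Wang and Y. Yin. A sampling Lov\'asz local lemma for large domain sizes. In \emph{FOCS}, 2024.
\bibitem[WW22]{WW22} I. M. Wanless and D. R. Wood. A general framework for hypergraph coloring. \emph{SIAM J. Discrete Math.} 36, 2022.
\end{thebibliography}

\end{document}
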